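\documentclass[12pt, a4paper]{amsart}
\usepackage[hmargin=32mm, vmargin=27mm, includefoot, twoside]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\CGR}{CGR}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\renewcommand{\proofname}{{\bf Proof}}

\title{On folding geodesic rays in buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a hyperbolic building. Given a chamber $x$ and a boundary point $\eta$, the geodesic ray bundle $\Geo(x,\eta)$ consists of the chambers lying on an infinite minimal gallery from $x$ to $\eta$. Marquis proved that if $X$ is locally finite, then changing $x$ alters this bundle by only finitely many chambers. We give a short proof of his theorem, whose one construction is to fold a gallery along a wall. The proof also applies when $X$ is not locally finite, and shows that the bundle then changes by a bounded set.
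\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper goes back to work of Huang, Sabok and Shinko (\cite{HSS20}). They showed that, in a CAT(0) cube complex with a geometric action of a hyperbolic group, two bundles of geodesic rays with the same endpoint agree up to a finite set. From this they deduced that cubulated hyperbolic groups have hyperfinite boundary actions. Touikan (\cite{Tou18}) found Cayley graphs of hyperbolic groups where this property of bundles fails. Marquis (\cite{Mar19}) established it for locally finite hyperbolic buildings, and so obtained hyperfinite boundary actions of groups with property~(T).

Hyperfiniteness has since been proved for all hyperbolic groups by Marquis and Sabok (\cite{MS20}), who replace the bundles by suitable subsets, and again by Naryshkin and Vaccaro (\cite{NV23}), who select one ray for each boundary point. For the full bundles in a building, the only proof we know of is the original one. Our aim is to give a simpler one.

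Let $X$ be a building of finite rank, endowed with the CAT(0) metric of its Davis realisation (\cite{Dav98}). Write $\partial X$ for its visual boundary and $X^{(0)}$ for its set of chambers, each identified with its barycenter. For $x\in X^{(0)}$ and $\eta\in\partial X$, the \emph{geodesic ray bundle} $\Geo(x,\eta)\subseteq X^{(0)}$ is the union of the infinite minimal galleries that start at $x$ and lie at finite Hausdorff distance from a geodesic ray representing $\eta$.

\begin{thmintro}\label{thm:main}
Let $X$ be a hyperbolic building. For all $x,y\in X^{(0)}$ and $\eta\in\partial X$, the symmetric difference $\Geo(x,\eta)\mathbin{\triangle}\Geo(y,\eta)$ is bounded for the chamber distance.
\end{thmintro}

If $X$ is locally finite, meaning that each panel lies in finitely many chambers, then bounded sets of chambers are finite. We thus recover the main theorem of \cite{Mar19}.

\begin{corintro}[Marquis]\label{cor:main}
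Let $X$ be a locally finite hyperbolic building. For all $x,y\in X^{(0)}$ and $\eta\in\partial X$, the set $\Geo(x,\eta)\mathbin{\triangle}\Geo(y,\eta)$ is finite.
\end{corintro}

The proof in \cite{Mar19} decomposes each bundle into sectors, using the combinatorial bordification of Caprace and L\'ecureux (\cite{CL11}). The sectors are indexed by a transversal graph, which is shown to be finite, and they are compared with the help of galleries that follow CAT(0) rays. A compactness argument settles the case of an apartment, and further extractions of subsequences give the general case. That approach yields a description of bundles in arbitrary buildings, which is of independent interest, but we need none of these steps.

Our argument runs as follows. We may take $x$ and $y$ adjacent. Let $H$ be the set of chambers closer to $y$ than to $x$, and let $\Gamma$ be a minimal gallery from $y$ to $\eta$. Once $\Gamma$ leaves $H$, it stays in $\Geo(x,\eta)$. If $\Gamma$ remains at bounded distance from $H$, then folding it back into $H$ shows that all of $\Gamma$ lies in $\Geo(x,\eta)$. Otherwise $\Gamma$ is far from $H$ at some time $N$, and hyperbolicity forces \emph{every} minimal gallery from $y$ to $\eta$ to have left $H$ by time $N$.

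The closest earlier argument is the one for cube complexes in \cite[Section~3]{HSS20}. It also reduces to adjacent vertices, and contains the cubical form of our Lemma~\ref{lemma:tail}. It then takes a limit of rays, and pushes a ray back across a hyperplane by projecting it onto a convex subcomplex. Here a reflection takes the place of that projection, and no limit is needed. Folding a gallery is itself classical: it is the geometric form of the exchange condition (see \cite[Chapters~2 and~3]{AB08}). For infinite reduced words and their relation to walls and boundary points, see \cite{LP13} and \cite{LT15}.

\section{Preliminaries}

\subsection{Buildings}\label{subsection:buildings}
We follow \cite{AB08}, and equip $X$ with its complete system of apartments. The {\bf chamber graph} has vertex set $X^{(0)}$, two distinct chambers being {\bf adjacent} when they share a panel. Its paths are the {\bf galleries}, and its geodesics are the {\bf minimal galleries}. The letter $d$ always denotes its path metric, the {\bf chamber distance}.

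We use four textbook facts (see \cite[\S\S 3.4, 4.4, 4.9 and Theorem~5.73]{AB08}). In their statements, $y$ is a chamber, $\sigma$ is a panel of $y$, and $A$ is an apartment containing $y$.

\begin{enumerate}
\item[(B1)] For each chamber $z$, there is a unique chamber $p=\proj_{\sigma}(z)$ closest to $z$ among those containing $\sigma$. Every other chamber containing $\sigma$ is at distance $d(p,z)+1$ from $z$.
\item[(B2)] Each minimal gallery, finite or infinite, lies in an apartment. An apartment contains all minimal galleries joining two of its chambers.
\item[(B3)] The {\bf retraction} $\rho\colon X\to A$ centered at $y$ fixes $A$ pointwise, does not increase $d$, and maps each apartment containing $y$ isomorphically onto $A$.
\item[(B4)] The {\bf reflection} $r$ across $\sigma$ is an involutive automorphism of $A$, and $y,ry$ are the two chambers of $A$ containing $\sigma$. The chambers of $A$ are partitioned into the {\bf root} $\alpha:=\{z\in A\cap X^{(0)} \mid d(y,z)<d(ry,z)\}$ and its image $r\alpha$. If $u\in\alpha$ and $v\in r\alpha$ are adjacent, then $u=rv$.
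\end{enumerate}

Set
$$H=H(y,\sigma):=\{z\in X^{(0)} \mid \proj_{\sigma}(z)=y\}.$$
Then
\begin{equation}\label{eqn:H}
H\cap A=\alpha=\rho(H).
\end{equation}
Indeed, if $z$ is a chamber of $A$, then $\proj_{\sigma}(z)$ lies on a minimal gallery from $y$ to $z$, hence in $A$. It is therefore whichever of $y,ry$ is closer to $z$, which is the first equality. For the second, apply the first to an apartment containing $y$ and a given $z\in H$, and recall that $\rho$ maps this apartment isomorphically onto $A$, fixing $y$ and $\sigma$.

\subsection{Davis realisation and hyperbolicity}\label{subsection:hyperbolicity}
Background for this paragraph can be found in \cite[Chapter~12]{AB08} and \cite{BH99}.

The chamber graph is quasi-isometric to $X$ via the inclusion $X^{(0)}\subseteq X$. Indeed, any two chambers lie in an apartment, and apartments are isometrically embedded for both metrics, so this is the \v{S}varc--Milnor lemma (\cite[Proposition~I.8.19]{BH99}) for the Weyl group acting on its Davis complex.

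An infinite minimal gallery $(y_n)_{n\in\NN}$ is also called a {\bf combinatorial geodesic ray} (CGR). We write $\CGR(y,\eta)$ for the set of those with $y_0=y$ that {\bf point towards} $\eta\in\partial X$, that is, lie at finite Hausdorff distance from a geodesic ray representing $\eta$. By the quasi-isometry, if one CGR points towards $\eta$, then a second one does so exactly when the two are at finite Hausdorff distance for $d$.

The building $X$ is {\bf hyperbolic} if its CAT(0) metric is Gromov hyperbolic. In that case the chamber graph is hyperbolic too (\cite[Theorem~III.H.1.9]{BH99}): for some $\delta>0$, each side of each of its geodesic triangles lies within $\delta$ of the union of the other two. The following consequence is standard (\cite[Lemma~III.H.3.3]{BH99}). We recall the proof, to make plain that it needs no local finiteness.

\begin{lemma}\label{lemma:fellow}
Assume that $X$ is hyperbolic, with $\delta$ as above. If $(y_n)_{n\in\NN}$ and $(z_n)_{n\in\NN}$ belong to $\CGR(y,\eta)$, then $d(y_n,z_n)\leq 2\delta$ for all $n\in\NN$.
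\end{lemma}
\begin{proof}
Let $R$ be the Hausdorff distance between the two rays. Given $n$, choose $i>n+R+\delta$ and $j$ with $d(y_i,z_j)\leq R$. Consider a triangle with sides $(y_0,\dots,y_i)$, $(z_0,\dots,z_j)$ and a geodesic from $y_i$ to $z_j$. The chamber $y_n$ is more than $\delta$ away from the third side, hence within $\delta$ of a point $q$ of the second. Then $d(q,z_n)=|d(y,q)-n|\leq\delta$.
\end{proof}

\section{Geodesic ray bundles in buildings}

In the next two lemmas, the building $X$ need not be hyperbolic. We fix $\eta\in\partial X$ and adjacent chambers $x,y$ with common panel $\sigma$, and we set $H:=H(y,\sigma)$. By (B1),
\begin{equation}\label{eqn:gate}
d(x,z)=1+d(y,z)\quad\textrm{for all $z\in H$.}
\end{equation}

We first look at a ray from $y$ after it has left $H$.

\begin{lemma}\label{lemma:tail}
Let $\Gamma=(y_n)_{n\in\NN}\in\CGR(y,\eta)$, and assume that $y_k\notin H$. Then $y_n\notin H$ and $y_n\in\Geo(x,\eta)$ for all $n\geq k$.
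\end{lemma}
\begin{proof}
Let $p:=\proj_{\sigma}(y_k)$. As $p\neq y$, we have $d(p,y_k)=k-1$. For $n\geq k$, it follows that $d(p,y_n)\leq n-1<d(y,y_n)$, so that $\proj_{\sigma}(y_n)=p$ and $d(p,y_n)=n-1$ by (B1). Hence $y_n\notin H$ and
$$d(x,y_n)=d(x,p)+n-1=d(x,y_k)+(n-k).$$
A minimal gallery from $x$ to $y_k$ followed by $(y_n)_{n>k}$ is therefore a CGR. It points towards $\eta$ because it shares a tail with $\Gamma$.
\end{proof}

The part of the ray inside $H$ is handled by folding.

\begin{lemma}\label{lemma:fold}
Let $\Gamma=(y_n)_{n\in\NN}\in\CGR(y,\eta)$, and assume that $\sup_{n}d(y_n,H)<\infty$. Then $\Gamma\subseteq\Geo(x,\eta)$.
\end{lemma}
\begin{proof}
If $\Gamma\subseteq H$, then $(x,y_0,y_1,\dots)\in\CGR(x,\eta)$ by (\ref{eqn:gate}). Otherwise, let $k\geq 1$ be minimal with $y_k\notin H$. By Lemma~\ref{lemma:tail}, it suffices to find an element of $\CGR(x,\eta)$ through $y_0,\dots,y_{k-1}$.

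Choose an apartment $A$ containing $\Gamma$ (it need not contain $x$), and let $\rho$, $r$ and $\alpha$ be as in \S\ref{subsection:buildings}. By (\ref{eqn:H}) and Lemma~\ref{lemma:tail}, we have $y_{k-1}\in\alpha$ and $y_n\in r\alpha$ for all $n\geq k$. In particular $y_{k-1}=ry_k$ by (B4), so that
$$\Gamma':=(x,\ y_0,\ \dots,\ y_{k-1}=ry_k,\ ry_{k+1},\ ry_{k+2},\ \dots)$$
is a gallery. For $n\geq k$, it reaches $ry_n$ after $n$ steps. Since $ry_n\in\alpha\subseteq H$ and $y_n\in r\alpha$,
$$d(x,ry_n)=1+d(y,ry_n)=1+d(ry,y_n)=d(y,y_n)=n.$$
Thus $\Gamma'$ is a CGR.

It remains to see that $\Gamma'$ points towards $\eta$. Let $n\geq k$. As $\rho$ fixes $y_n$ and maps $H$ to $\alpha$, we have $d(y_n,\alpha)\leq d(y_n,H)$. A shortest gallery from $y_n$ to $\alpha$ lies in $A$, and by (B4) its last step goes from some $v\in r\alpha$ to $rv$. Hence
$$d(y_n,ry_n)\leq d(y_n,rv)+d(rv,ry_n)=d(y_n,rv)+d(v,y_n)\leq 2\,d(y_n,H).$$
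The right-hand side is bounded, so $\Gamma'$ is at finite Hausdorff distance from $\Gamma$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
By symmetry and induction on $d(x,y)$, it is enough to show that $\Geo(y,\eta)\setminus\Geo(x,\eta)$ is bounded when $x$ and $y$ are adjacent. If this set is nonempty, then some $(y_n)_{n\in\NN}\in\CGR(y,\eta)$ is not contained in $\Geo(x,\eta)$, and Lemma~\ref{lemma:fold} gives an $N\in\NN$ with $d(y_N,H)>2\delta$.

Now let $(z_n)_{n\in\NN}\in\CGR(y,\eta)$ be arbitrary. Then $z_N\notin H$ by Lemma~\ref{lemma:fellow}, so $z_n\in\Geo(x,\eta)$ for all $n\geq N$ by Lemma~\ref{lemma:tail}. Every chamber of $\Geo(y,\eta)\setminus\Geo(x,\eta)$ is therefore at distance less than $N$ from $y$.
\end{proof}

We end by noting that neither hypothesis of Corollary~\ref{cor:main} can be dropped.

\begin{example}
Let $X$ be the product of a building $Y$ with the Coxeter complex of type $\widetilde{A}_1$, so that $X^{(0)}=Y^{(0)}\times\ZZ$, and let $\eta$ be the positive end of the second factor. For any $c\in Y^{(0)}$ and $i\in\ZZ$, we have $\Geo((c,i),\eta)=Y^{(0)}\times\ZZ_{\geq i}$. The bundles based at $(c,0)$ and $(c,1)$ thus differ by $Y^{(0)}\times\{0\}$. If $Y$ is an infinite building of rank one, then $X$ is hyperbolic and this set is bounded but infinite. If $Y$ is the Coxeter complex of type $\widetilde{A}_1$, then $X$ is locally finite and this set is unbounded.
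\end{example}

\end{document}
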